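\documentclass[10pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title{Minimal solutions to higher-order equations in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine when Moser's theory of minimal solutions on a torus extends to equations $Lu+F_u(x,u)=0$ of arbitrary order, where $L$ is a polynomial in the Laplacian. Minimal solutions without self-intersections exist for all rotation vectors and all periodic $F$ with $F_{uu}\leq\kappa$ if and only if the fundamental solution of $L+\kappa$ is nonnegative. In this case we also prove uniform estimates, uniqueness of minimal laminations, and strict convexity of the minimal average action. As applications, we find the exact existence threshold for the fourth-order sine-Gordon equation and construct plane-like transition layers for the extended Fisher-Kolmogorov equation in a periodic medium.
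\end{abstract}

\section{Introduction}

This paper concerns entire solutions of the higher-order equation
\begin{equation}\label{eq}
Lu+F_u(x,u)=0\quad\text{in }\R^N,\qquad L=p(-\Delta),
\end{equation}
where $N\geq1$ and $p(s)=a_1s+\dots+a_ms^m$ is a real polynomial of degree $m\geq 1$ which is positive on $(0,\infty)$. The function $F$ is a \emph{periodic potential}: it belongs to $C^2(\R^N\times\R)$ and there is a lattice $\Gamma\subset\R^N$ of full rank such that $F(x+k,u+j)=F(x,u)$ for all $(k,j)\in\Gamma\times\Z$. The model case is
\begin{equation}\label{fourth}
\Delta^2u-\beta\Delta u+F_u(x,u)=0\quad\text{in }\R^N,\qquad\beta\geq0.
\end{equation}
We ask whether, for every $\alpha\in\R^N$, there is an energy minimizing solution at bounded distance from $\alpha\cdot x$ whose graph does not cross its translates.

For the second order equation
\begin{equation}\label{second}
-\Delta u+F_u(x,u)=0\quad\text{in }\R^N
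\end{equation}
the answer is always positive. This is a theorem of Moser \cite{Moser}, valid for a large class of first order integrands, which carries the theory of Aubry and Le Daeron \cite{AL} and Mather \cite{Mather} over to partial differential equations. Bangert \cite{Bangert} proved that the lamination generated by these solutions is unique for irrational $\alpha$, and Senn \cite{Senn} showed that their average action is strictly convex in $\alpha$. Plane-like minimizers were later found for periodic perimeters \cite{CL} and for the Allen-Cahn energy \cite{Valdinoci}. The theory has also been extended to ferromagnetic lattice models \cite{CaL} and to degenerate and fractional operators of order at most two \cite{BLV,CV,LV}.

These works rest on comparison principles and on the use of $\max\{u,v\}$ and $\min\{u,v\}$ as competitors. Without an order structure the conclusions can fail, as in Hedlund's example of geodesics on a three-dimensional torus \cite{Hedlund}. If $m\geq2$, then the maximum of two smooth functions has in general infinite energy, and the gradient flow does not preserve order. For $N=1$, long-time averages of second order Lagrangians were studied in \cite{CM,LM}. However, we know of no version of the theorems of Moser, Bangert, or Senn for an equation of order higher than two, even when $N=1$. Our purpose is to characterize the operators $L$ and the upper bounds on $F_{uu}$ for which these theorems hold.

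\medbreak

We need some notation. Equation \eqref{eq} corresponds to the energy density
\begin{equation*}
e(u):=\frac12\sum_{i=1}^m a_i|D^iu|^2+F(x,u),
\end{equation*}
where $|D^iu|$ is the Euclidean norm of the full tensor of derivatives of order $i$. A function $u\in H^m_{loc}(\R^N)$ is a \emph{minimal solution} if
\begin{equation*}
\int_{\R^N}\big(e(u+\varphi)-e(u)\big)\,dx\geq0\qquad\text{for all compactly supported }\varphi\in H^m(\R^N).
\end{equation*}
It is \emph{plane-like} with \emph{rotation vector} $\alpha$ if $u-\alpha\cdot x$ is bounded. It has \emph{no self-intersections} if each translate
\begin{equation*}
T_{k,j}u:=u(\cdot+k)+j,\qquad(k,j)\in\Gamma\times\Z,
\end{equation*}
is either everywhere larger than $u$, everywhere smaller than $u$, or equal to $u$. We write $\M_\alpha$ for the set of plane-like minimal solutions with rotation vector $\alpha$ and no self-intersections. We call $\alpha$ \emph{rational} if $\alpha\cdot\Gamma\subset\mathbb Q$ and \emph{irrational} otherwise. Finally, for $\kappa>0$, let $G_\kappa$ be the decaying fundamental solution of $L+\kappa$, so that
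\begin{equation*}
\int_{\R^N}G_\kappa(x)e^{-ix\cdot\xi}\,dx=\frac1{p(|\xi|^2)+\kappa}.
\end{equation*}

Our main result is a necessary and sufficient condition.

\begin{theorem}\label{main}
For every $N\geq1$ and $\kappa>0$ the following statements are equivalent.
\begin{enumerate}
\item[1)] $G_\kappa\geq0$.
\item[2)] $\M_\alpha\neq\emptyset$ for every lattice $\Gamma$, every periodic potential with $F_{uu}\leq\kappa$, and every $\alpha\in\R^N$.
\item[3)] $\M_0\neq\emptyset$ for every lattice $\Gamma$ and every $C^\infty$ periodic potential with $F_{uu}\leq\kappa$.
\end{enumerate}
For equation \eqref{fourth} they hold if and only if $\beta^2\geq4\kappa$.
\end{theorem}

The bound on $F_{uu}$ is one-sided, and there is no arithmetic condition on $\alpha$. Condition 1) holds whenever all roots of $p+\kappa$ are real. This covers \eqref{second} for every $\kappa$ and gives examples of every order. In contrast, 1) fails for every $\kappa$ if $L=(-\Delta)^m$ with $m\geq2$, see Lemma \ref{kernel} ii).

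We next describe the sets $\M_\alpha$ under the assumption
\begin{equation}\label{H}
F_{uu}\leq\kappa\quad\text{and}\quad G_\kappa\geq0\qquad\text{for some }\kappa>0.
\end{equation}
Let $X_\alpha$ be the set of $u\in C^{2m}(\R^N)$ such that $u-\alpha\cdot x$ and its derivatives up to order $2m$ are bounded. The \emph{minimal average action} is
\begin{equation}\label{A}
A(\alpha):=\inf_{u\in X_\alpha}\ \liminf_{R\to\infty}\frac1{|B_R|}\int_{B_R}e(u)\,dx.
\end{equation}

\begin{theorem}\label{structure}
Assume \eqref{H}. There is a constant $C$, independent of the rotation vectors, for which the following holds.
\begin{enumerate}
\item[1)] Every $u\in\M_\alpha$ satisfies $\osc(u-\alpha\cdot x)+\|\nabla u-\alpha\|_\infty\leq C$.
\item[2)] If $\alpha$ is irrational, then $\M_\alpha$ contains a strictly increasing and left-continuous family $(u^t)_{t\in\R}$ such that
\begin{equation}\label{covariance}
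T_{k,j}u^t=u^{t+\alpha\cdot k+j}\qquad\text{for all }(k,j)\in\Gamma\times\Z.
\end{equation}
This family is unique up to a shift in $t$, and it consists of locally uniform limits of translates of any given element of $\M_\alpha$. Either its graphs foliate $\R^{N+1}$, or the closure of $\{u^t(0):t\in\R\}$ is a Cantor set modulo $1$.
\item[3)] The function $A$ is strictly convex. More precisely, for all $\alpha_0,\alpha_1\in\R^N$,
\begin{equation}\label{convexity}
A(\alpha_0)+A(\alpha_1)-2A\Big(\frac{\alpha_0+\alpha_1}2\Big)\geq\frac{\kappa^2}8\int_{\R^N}G_\kappa(y)\big(|(\alpha_1-\alpha_0)\cdot y|-C\big)_+^2\,dy.
\end{equation}
\end{enumerate}
\end{theorem}

To prove these results we replace $e(u)$ by a nonlocal energy with kernel $G_\kappa$, which has the same minimum and is finite on Lipschitz functions. Maxima and minima of solutions then become admissible. This step is an instance of Toland's duality \cite{Toland}. The monotonicity of $u\mapsto\kappa u-F_u(x,u)$ was combined with positive resolvents in the second order Aubry-Mather theory of \cite{BLV}. For \eqref{fourth}, positivity comes from the identity $\Delta^2-\beta\Delta+\frac{\beta^2}4=(-\Delta+\frac\beta2)^2$, which was used for the extended Fisher-Kolmogorov equation in \cite{PT} on the line and in \cite{BFS,BH} in higher dimensions.

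The necessity of 1) in Theorem \ref{main} is proved with a specially designed potential. For \eqref{fourth} a stronger failure occurs already for the simplest potentials: there is an open set of rotation vectors without plane-like minimal solutions, even if self-intersections are allowed.

\begin{theorem}\label{nonexistence}
Let $\beta\geq0$ and $F(x,u)=V(u)$, where $V\in C^2(\R/\Z)$, $V(0)=0$, $V>0$ in $(0,1)$, and $V''(0)>\frac{\beta^2}4$. There are $\tau\geq0$ and $\alpha_*\in(0,\infty]$ such that, whenever $0<|\alpha|<\alpha_*$, one has $A(\alpha)=\tau|\alpha|$ and \eqref{fourth} has no plane-like minimal solution with rotation vector $\alpha$. If $\beta=0$, then $\alpha_*=\infty$.
\end{theorem}

The mechanism is familiar in physics: kinks with oscillating tails bind to each other, and this can make a commensurate-incommensurate transition discontinuous, see \cite{CK,JW}. Our proof uses a quantitative form of the clipping of tails near a saddle-focus, a technique from \cite{KKV}.

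\begin{corollary}
Let $N\geq1$, $\beta\geq0$, and $\lambda>0$. The fourth-order sine-Gordon equation
\begin{equation*}
\Delta^2u-\beta\Delta u+\frac\lambda{2\pi}\sin(2\pi u)=0\quad\text{in }\R^N
\end{equation*}
has a plane-like minimal solution for every rotation vector if and only if $\beta^2\geq4\lambda$. The same inequality characterizes the strict convexity of $A$.
\end{corollary}

\begin{proof}
The potential $V(u)=\frac\lambda{4\pi^2}(1-\cos2\pi u)$ satisfies $\max V''=V''(0)=\lambda$. Apply Theorems \ref{main} and \ref{structure} if $\beta^2\geq4\lambda$, and Theorem \ref{nonexistence} otherwise.
\end{proof}

Our last result is a fourth-order analog of \cite{Valdinoci}. Here minimality refers to the density $e$ with the potential $\frac14Q(x)(1-u^2)^2$.

\begin{theorem}\label{layers}
Let $Q\in C^2(\R^N)$ be positive and $\Gamma$-periodic, and let $\beta\geq\sqrt{8\max Q}$. For every unit vector $\omega$ there is a minimal solution $u:\R^N\to(-1,1)$ of
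\begin{equation*}
\Delta^2u-\beta\Delta u=Q(x)(u-u^3)\quad\text{in }\R^N
\end{equation*}
with the following property. For each $\delta\in(0,1)$ there is $M_\delta$, independent of $\omega$, such that $\pm u(x)\geq1-\delta$ whenever $\pm\,\omega\cdot x>M_\delta$.
\end{theorem}

Section \ref{s:aux} collects preliminary facts and Section \ref{s:dual} introduces the nonlocal energy. The implication 1)$\Rightarrow$2) of Theorem \ref{main} is proved in Section \ref{s:existence}, and the three parts of Theorem \ref{structure} in Sections \ref{s:bounds}, \ref{s:uniqueness}, and \ref{s:convexity}. Transition layers are constructed in Section \ref{s:layers}. Since 2)$\Rightarrow$3) is trivial, the counterexample in Section \ref{s:converse} completes the proof of Theorem \ref{main}. Section \ref{s:nonexistence} is devoted to Theorem \ref{nonexistence}.

\medskip

Our method uses the semilinear structure of \eqref{eq}. We do not treat integrands which are not quadratic in the derivatives, and we do not decide which rotation vectors with $|\alpha|\geq\alpha_*$ are attained in the setting of Theorem \ref{nonexistence}.

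\section{Auxiliary lemmas}\label{s:aux}

Assumption \eqref{H} is not needed in this section. We fix $\kappa>0$ and write $G:=G_\kappa$ and $K:=\kappa G$.

\begin{lemma}\label{kernel}
\begin{enumerate}
\item[i)] $G$ is radial, real analytic in $\R^N\setminus\{0\}$, and decays exponentially. Moreover, $D^iG\in L^1(\R^N)$ for $0\leq i\leq2m-1$. If $N\geq2m$, then $G(x)\to+\infty$ as $x\to0$.
\item[ii)] $\int K=1$ and $\int K(y)(\alpha\cdot y)^2\,dy=2a_1|\alpha|^2/\kappa$ for $\alpha\in\R^N$. If $G\geq0$, then $G>0$ a.e.\ and $a_1>0$.
\item[iii)] If all roots of $p+\kappa$ are real, then $G>0$. If $p(s)=s^2+\beta s$, then $G\geq0$ if and only if $\beta^2\geq4\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $p+\kappa$ has no root in $[0,\infty)$, we have $p(s)+\kappa=a_m\prod_i(s+\mu_i^2)$ with $\operatorname{Re}\mu_i>0$. By partial fractions, $G$ is a linear combination of the Bessel kernels of the operators $(-\Delta+\mu_i^2)^{-l}$. These are radial, analytic away from the origin, and decay exponentially with their derivatives. For $i\leq2m-1$ the Fourier transform of $D^iG$ is a symbol of negative order, so $D^iG$ is also integrable near the origin. If $N\geq2m$, write
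\begin{equation*}
\frac1{p(s)+\kappa}=\sum_{l=m}^Nc_l(1+s)^{-l}+O\big((1+s)^{-N-1}\big),\qquad c_m=\frac1{a_m}>0.
\end{equation*}
The remainder contributes a bounded function to $G$. The kernel of $(1-\Delta)^{-m}$ tends to $+\infty$ at the origin, and those of $(1-\Delta)^{-l}$ with $l>m$ are of smaller order there. This proves i).

The identities in ii) follow from $\widehat K(\xi)=1-a_1|\xi|^2/\kappa+O(|\xi|^4)$, and the last claim in ii) from these and analyticity.

If all roots are real, then all $\mu_i$ are positive and $G$ is a convolution of positive kernels. If $p(s)=s^2+\beta s$ and $\beta^2<4\kappa$, then the integral of $G$ with respect to $x_2,\dots,x_N$ is the one-dimensional fundamental solution. For $x_1>0$ this is a nontrivial real combination of $e^{-\mu_1x_1}$ and $e^{-\bar\mu_1x_1}$ with $\mu_1\notin\R$, so it changes sign.
\end{proof}

\subsection{Regularity}

Let $Y_\alpha$ be the set of functions $u$ for which $u-\alpha\cdot x$ is bounded and Lipschitz. We set
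\begin{equation*}
\sigma_u:=u-\frac1\kappa F_u(x,u),\qquad Su:=K*\sigma_u.
\end{equation*}
Convolution with $K$ preserves affine functions. Hence Lemma \ref{kernel} i) shows that $S$ maps $Y_\alpha$ into $X_\alpha$.

\begin{lemma}\label{regularity}
Let $u$ be a plane-like weak solution of \eqref{eq} with rotation vector $\alpha$. Then $u=Su$, $u\in X_\alpha$, and
\begin{equation}\label{derivatives}
\|D^i(u-\alpha\cdot x)\|_\infty\leq C\big(\osc(u-\alpha\cdot x)+\|F_u\|_\infty\big)\qquad\text{for }1\leq i\leq2m-1,
\end{equation}
where $C=C(N,p,\kappa)$. Moreover, if $u_n$ are minimal solutions, $\alpha_n\to\alpha$, and $\|u_n-\alpha_n\cdot x\|_\infty$ is bounded, then a subsequence converges in $C^m_{loc}$ to a minimal solution in $X_\alpha$.
\end{lemma}

\begin{proof}
We have $(L+\kappa)u=\kappa\sigma_u$, and $L+\kappa$ is injective on tempered distributions. Thus $u=Su$, that is, $w:=u-\alpha\cdot x$ satisfies
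\begin{equation}\label{integral}
w=K*w-G*F_u(\cdot,u).
\end{equation}
Differentiating the kernels gives \eqref{derivatives}. Therefore $u\in Y_\alpha$ and $u=Su\in X_\alpha$. The same argument bounds $u_n-\alpha_n\cdot x$ in $C^{2m}(\R^N)$. The last claim follows because minimality is preserved under $C^m_{loc}$ convergence.
\end{proof}

\subsection{Averages}

Let $u\in X_\alpha$ be minimal, let $B$ be a ball of radius $R\geq1$, and let $v\in C^m(\overline B)$. Joining $v$ to $u$ with a cutoff function in a shell of width one gives
\begin{equation}\label{cutoff}
\int_Be(u)\,dx\leq\int_Be(v)\,dx+CR^{N-1}.
\end{equation}
Here $C$ depends only on $N$, $p$, $F$, and bounds in $B$ for $|u-v|$, $|D^iu|$, and $|D^iv|$ with $1\leq i\leq m$.

\begin{lemma}\label{average}
If $u\in X_\alpha$ is minimal, then $\frac1{|B_R|}\int_{B_R}e(u)\,dx\to A(\alpha)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
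Apply \eqref{cutoff} in both directions to $u$ and $T_{k,j}u$, where $|\alpha\cdot k+j|\leq1$. Since $e(u)$ is bounded, we find that its averages over $B_R$ and $B_R+y$ differ by at most $C/R$, uniformly in $y\in\R^N$. Now average over $y\in B_{R'}$ and let $R'\to\infty$. It follows that every limit point of the averages over $B_{R'}$ lies within $C/R$ of the average over $B_R$. Hence the limit exists. It equals $A(\alpha)$ by \eqref{cutoff} with arbitrary $v\in X_\alpha$.
\end{proof}

Fix a free ultrafilter on $\mathbb N$. For $f\in L^\infty(\R^N)$, let $\langle f\rangle$ be the limit of $|B_R|^{-1}\int_{B_R}f$, $R\in\mathbb N$, along this ultrafilter. This is a positive, translation invariant, bounded linear functional. It vanishes on derivatives of bounded Lipschitz functions, it commutes with Bochner integrals in $L^\infty$, and on periodic functions it is the usual mean. We define $J(u):=\langle e(u)\rangle$ for $u\in X_\alpha$. By \eqref{A} and Lemma \ref{average},
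\begin{equation}\label{JA}
J(u)\geq A(\alpha)\quad\text{for all }u\in X_\alpha,\quad\text{with equality if $u$ is minimal.}
\end{equation}

\section{A nonlocal energy}\label{s:dual}

In Sections \ref{s:dual}--\ref{s:convexity} we assume \eqref{H}. Then $K>0$ a.e., and the map $t\mapsto t-\frac1\kappa F_u(x,t)$ is nondecreasing and commutes with integer translations. If $u$ and $v$ are plane-like solutions, then $v-u=K*(\sigma_v-\sigma_u)$. Consequently,
\begin{equation}\label{comparison}
u\leq v\quad\Longrightarrow\quad\sigma_u\leq\sigma_v\quad\Longrightarrow\quad u<v\ \text{ or }\ u\equiv v.
\end{equation}

Let $W:=F-\frac1{2\kappa}F_u^2$ and $\delta_yf:=f(\cdot+y)-f$. For $u\in Y_\alpha$ we define
\begin{equation*}
I(u):=\langle W(\cdot,u)\rangle+\frac\kappa4\int_{\R^N}K(y)\big\langle(\delta_y\sigma_u)^2\big\rangle\,dy.
\end{equation*}

\begin{lemma}\label{dual}
For every $u\in Y_\alpha$ one has $J(Su)\leq I(u)$. If $u$ solves \eqref{eq}, then $J(u)=I(u)$. In particular, $I\geq A(\alpha)$ in $Y_\alpha$, with equality at every minimal solution in $Y_\alpha$.
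\end{lemma}

\begin{proof}
Write $\sigma_u=\alpha\cdot x+s$ and $v:=Su=\alpha\cdot x+z$. Then $z=K*s$ and $Lz=\kappa(s-z)$. Since $F_{uu}\leq\kappa$,
\begin{equation}\label{taylor}
F(x,v)\leq F(x,u)+F_u(x,u)(v-u)+\frac\kappa2(v-u)^2=W(x,u)+\frac\kappa2(s-z)^2.
\end{equation}
Integration by parts under the mean yields
\begin{equation*}
\frac12\sum_{i=1}^ma_i\langle|D^iv|^2\rangle=\frac{a_1}2|\alpha|^2+\frac12\langle zLz\rangle=\frac{a_1}2|\alpha|^2+\frac\kappa2\langle z(s-z)\rangle.
\end{equation*}
Therefore
\begin{equation}\label{sum}
J(v)\leq\langle W(\cdot,u)\rangle+\frac{a_1}2|\alpha|^2+\frac\kappa2\langle s(s-K*s)\rangle.
\end{equation}
By translation invariance, $\langle(\delta_y\sigma_u)^2\rangle=(\alpha\cdot y)^2+2\langle s^2\rangle-2\langle s\,s(\cdot+y)\rangle$. Together with Lemma \ref{kernel} ii), this shows that the right-hand side of \eqref{sum} is $I(u)$. If $u$ is a solution, then $v=u$ and \eqref{taylor} is an equality. The last claim follows from \eqref{JA}.
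\end{proof}

The next identity replaces the usual formula for the energy of $u\vee v:=\max\{u,v\}$ and $u\wedge v:=\min\{u,v\}$.

\begin{lemma}\label{crossing}
Let $u,v\in Y_\alpha$, $d:=\sigma_u-\sigma_v$, and $d^\pm:=\max\{\pm d,0\}$. Then
\begin{equation*}
I(u\vee v)+I(u\wedge v)=I(u)+I(v)-\kappa\langle d^+\,K*d^-\rangle.
\end{equation*}
If $u$ and $v$ are solutions and $d^+\,K*d^-\equiv0$, then $u<v$, $u>v$, or $u\equiv v$.
\end{lemma}

\begin{proof}
By monotonicity, $\sigma_{u\vee v}$ and $\sigma_{u\wedge v}$ are the functions $\frac12(\sigma_u+\sigma_v\pm|d|)$. The terms containing $W$ cancel, and the parallelogram identity gives
\begin{equation}\label{parallelogram}
I(u)+I(v)-I(u\vee v)-I(u\wedge v)=\frac\kappa8\int_{\R^N} K(y)\big\langle(\delta_yd)^2-(\delta_y|d|)^2\big\rangle\,dy.
\end{equation}
Now $(\delta_yd)^2-(\delta_y|d|)^2=4d^+d^-(\cdot+y)+4d^-d^+(\cdot+y)$, and the identity follows because $K$ is even. For the last claim, note that either $d^-\equiv0$ or $K*d^->0$ everywhere. Thus $d$ does not change sign, and \eqref{comparison} applies.
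\end{proof}

\section{A priori bounds}\label{s:bounds}

Let $u\in\M_\alpha$. If $T_{k,j}u\leq u$, then $u(nk)+nj\leq u(0)$ for all $n\in\mathbb N$, and so $\alpha\cdot k+j\leq0$. Since $u$ has no self-intersections, we conclude that
\begin{equation}\label{birkhoff}
T_{k,j}u>T_{k',j'}u\qquad\text{whenever }\ \alpha\cdot k+j>\alpha\cdot k'+j'.
\end{equation}

\begin{proof}[Proof of Theorem \ref{structure} 1)]
Let $w:=u-\alpha\cdot x$. Given $k\in\Gamma$, choose $j$ with $\alpha\cdot k+j\in(0,1]$. Then \eqref{birkhoff} gives $w(\cdot+k)-w>-1$. Using also $-k$, we obtain $|w(\cdot+k)-w|\leq1$. Let $w_0$ be the $\Gamma$-periodic function which equals $w$ in a fundamental cell. Then $|w-w_0|\leq1$ and, by \eqref{integral},
\begin{equation*}
|w-K*w_0|\leq1+\kappa^{-1}\|F_u\|_\infty.
\end{equation*}
The function $K_\Gamma:=\sum_{k\in\Gamma}K(\cdot+k)$ is an a.e.\ positive probability density on $\T:=\R^N/\Gamma$. Translations are continuous in $L^1(\T)$, and therefore
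\begin{equation*}
\theta:=\max_{y\in\T}\frac12\|K_\Gamma(\cdot+y)-K_\Gamma\|_{L^1(\T)}<1.
\end{equation*}
Since $\osc(K*w_0)\leq\theta\osc w_0\leq\theta\osc w$, we get $(1-\theta)\osc w\leq2+2\kappa^{-1}\|F_u\|_\infty$. The gradient bound follows from \eqref{derivatives}.
\end{proof}

\section{Existence of minimal solutions}\label{s:existence}

With Lemma \ref{crossing} at hand, we can follow Moser's scheme \cite{Moser} and approximate by periodic minimizers.

\begin{proof}[Proof of Theorem \ref{main}, 1)$\Rightarrow$2)]
Suppose first that $\alpha$ is rational, so that $\Gamma_\alpha:=\{k\in\Gamma:\alpha\cdot k\in\Z\}$ has finite index in $\Gamma$. For $n\geq1$, consider the functions $u\in H^m_{loc}$ for which $u-\alpha\cdot x$ is $n\Gamma_\alpha$-periodic. Let $c_n$ be the infimum of the mean of $e(u)$ in this class, and let $P_n$ be the set of minimizers. We have $p(|\xi|^2)\geq c(1+|\xi|^{2m})$, with $c>0$, at the nonzero frequencies of the torus $\R^N/n\Gamma_\alpha$. Also, the mean of $u-\alpha\cdot x$ can be normalized to lie in $[0,1)$. Hence $P_n\neq\emptyset$ by the direct method. The elements of $P_n$ solve \eqref{eq}. They are plane-like by elliptic regularity on the torus, because $F_u$ is bounded.

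Let $u,v\in P_n$. The functions $S(u\vee v)$ and $S(u\wedge v)$ are admissible competitors, so Lemmas \ref{dual} and \ref{crossing} give
\begin{equation*}
2c_n\leq I(u\vee v)+I(u\wedge v)=2c_n-\kappa\langle d^+\,K*d^-\rangle.
\end{equation*}
Since $d^+\,K*d^-$ is continuous, periodic, and nonnegative, it vanishes identically. Thus $u<v$, $u>v$, or $u\equiv v$. As $P_n$ is invariant under all $T_{k,j}$, its elements have no self-intersections.

Let $u\in P_n$, $k\in\Gamma_\alpha$, and $T:=T_{k,-\alpha\cdot k}$. Then $T^nu=u$, which excludes $Tu>u$ and $Tu<u$. Hence $u-\alpha\cdot x$ is $\Gamma_\alpha$-periodic. It follows that $c_n=c_1$ and $P_n=P_1$ for all $n$. A compactly supported perturbation can be extended $n\Gamma_\alpha$-periodically, with disjoint supports, if $n$ is large. Therefore the elements of $P_1$ are minimal solutions, and $P_1\subset\M_\alpha$.

For general $\alpha$, take rational $\alpha_n\to\alpha$ and $u_n\in\M_{\alpha_n}$ with $u_n(0)\in[0,1)$. By Theorem \ref{structure} 1) and Lemma \ref{regularity}, a subsequence converges to a minimal solution $u\in X_\alpha$. For each $(k,j)$ the limit satisfies $T_{k,j}u\geq u$ or $T_{k,j}u\leq u$. By \eqref{comparison}, $u\in\M_\alpha$.
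\end{proof}

\section{Uniqueness of minimal laminations}\label{s:uniqueness}

\begin{proof}[Proof of Theorem \ref{structure} 2)]
The group $\Theta:=\alpha\cdot\Gamma+\Z$ is dense in $\R$. Given $u\in\M_\alpha$, define as in \cite{Moser}
\begin{equation*}
u^t:=\sup\{T_{k,j}u:\alpha\cdot k+j<t\}.
\end{equation*}
By \eqref{birkhoff}, $u^t$ is the limit of $T_{k_n,j_n}u$ whenever $\alpha\cdot k_n+j_n$ increases strictly to $t$. Hence it is a minimal solution in $X_\alpha$, by Lemma \ref{regularity}. The family is left-continuous and satisfies \eqref{covariance} by definition. It is strictly increasing by \eqref{birkhoff} and the density of $\Theta$. In particular, $u^t\in\M_\alpha$.

By \eqref{comparison}, the right limit $u^{t+}$ either equals $u^t$ or is larger everywhere. The set of $t$ for which the latter happens is invariant under $\Theta$. If it is empty, then $t\mapsto u^t(x)$ is a homeomorphism of $\R$ for every $x$, and we have a foliation. Otherwise $t\mapsto u^t(0)$ is strictly increasing with a dense set of jumps, so the closure of its range is perfect and nowhere dense.

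It remains to prove uniqueness. Let $(u^t)$ and $(v^t)$ be two families as in the statement. Since $u^t(0)-t$ is $1$-periodic in $t$, after a shift of the parameter in $(u^t)$ we have
\begin{equation}\label{normalization}
\int_0^1\big(u^t(0)-v^t(0)\big)\,dt=0.
\end{equation}
Let $d_t:=\sigma_{u^t}-\sigma_{v^t}$ and $f_t:=d_t^+\,K*d_t^-$. These functions are measurable in $(x,t)$ and, by Theorem \ref{structure} 1), uniformly bounded. By \eqref{covariance}, $f_t(x+k)=f_{t+\alpha\cdot k+j}(x)$ for $(k,j)\in\Gamma\times\Z$. Hence $\bar f:=\int_0^1f_t\,dt$ is $\Gamma$-periodic.

Lemmas \ref{dual} and \ref{crossing} give $\langle f_t\rangle=0$ for every $t$. Since the ultrafilter is arbitrary, the averages of $f_t$ over $B_R$ tend to zero as $R\to\infty$ in $\mathbb N$. By dominated convergence $\bar f$ has mean zero, and so $f_t\equiv0$ for a.e.\ $t$. By Lemma \ref{crossing}, $u^t$ and $v^t$ are ordered for a.e.\ $t$.

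The measurable set $\{t:u^t\leq v^t\}$ is invariant under the dense group $\Theta$, so either this set or its complement is null. In both cases \eqref{normalization} implies $u^t(0)=v^t(0)$ for a.e.\ $t$. Then $u^t\equiv v^t$ for a.e.\ $t$ by \eqref{comparison}, and for all $t$ by left-continuity.
\end{proof}

\section{Strict convexity of the average action}\label{s:convexity}

\begin{proof}[Proof of Theorem \ref{structure} 3)]
Let $u_i\in\M_{\alpha_i}$ for $i=0,1$. Set $\alpha:=\frac12(\alpha_0+\alpha_1)$, $\rho(t):=\dist(t,2\Z)$, and
\begin{equation*}
v_\pm:=\frac12\big(u_0+u_1\pm\rho(u_1-u_0)\big)\in Y_\alpha.
\end{equation*}
Fix $x$ and choose $n\in\Z$ with $|u_1(x)-u_0(x)-2n|\leq1$. Then $v_+(x)$ and $v_-(x)$ are the larger and the smaller of the numbers $u_0(x)+n$ and $u_1(x)-n$. In particular,
\begin{equation*}
W(x,v_+)+W(x,v_-)=W(x,u_0)+W(x,u_1).
\end{equation*}
Let $d:=\sigma_{u_1}-\sigma_{u_0}$. Since $t\mapsto t-\frac1\kappa F_u(x,t)$ is nondecreasing and commutes with integer translations, we also have $|d(x)-2n|\leq1$ and $\sigma_{v_\pm}=\frac12(\sigma_{u_0}+\sigma_{u_1}\pm\rho(d))$. Using Lemma \ref{dual} and computing as in \eqref{parallelogram}, we find
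\begin{align*}
A(\alpha_0)+A(\alpha_1)-2A(\alpha)&\geq I(u_0)+I(u_1)-I(v_+)-I(v_-)\\
&=\frac\kappa8\int_{\R^N} K(y)\big\langle(\delta_yd)^2-(\delta_y\rho(d))^2\big\rangle\,dy.
\end{align*}
Since $|\delta_y\rho(d)|\leq\min\{|\delta_yd|,1\}$, the function under the mean is at least $(|\delta_yd|-1)_+^2$. By Theorem \ref{structure} 1), $|\delta_yd|\geq|(\alpha_1-\alpha_0)\cdot y|-C$. This proves \eqref{convexity}, whose right-hand side is positive if $\alpha_0\neq\alpha_1$. Finally, $A(\alpha)\leq\frac{a_1}2|\alpha|^2+\max F$, and a strictly midpoint convex function which is locally bounded above is strictly convex.
\end{proof}

\section{Plane-like transition layers}\label{s:layers}

We extend the double-well potential periodically, as in \cite{JV}, and let the rotation vector tend to zero. The return to the original potential is the comparison used for a truncated problem in \cite[Proposition 4.1]{BFS}.

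\begin{proof}[Proof of Theorem \ref{layers}]
Let $F$ be $2$-periodic in $u$ and equal to $\frac14Q(x)(1-u^2)^2$ for $|u|\leq1$. Then $F\in C^2$ and $F_{uu}\leq2\max Q\leq\frac{\beta^2}4$. Applying the previous sections to $\frac14F(x,2u)$, we may use their results for $F$, with $j\in2\Z$.

For $\varepsilon\in(0,1)$ let $u_\varepsilon\in\M_{\varepsilon\omega}$, and let $r$ be the diameter of a fundamental parallelepiped of $\Gamma$. After a translation by an element of $\Gamma$, we have $u_\varepsilon(x_\varepsilon)=0$ for some $|x_\varepsilon|\leq r$. By Theorem \ref{structure} 1) and \eqref{derivatives}, $u_\varepsilon-\varepsilon\omega\cdot x$ is bounded in $C^2(\R^N)$, uniformly in $\varepsilon$ and $\omega$.

Suppose that $u_\varepsilon(y)<1-\delta$ at a point where $\ell:=\omega\cdot y$ satisfies $8(r+1)\leq\ell\leq1/\varepsilon$. By \eqref{birkhoff}, for $k\in\Gamma$,
\begin{equation*}
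u_\varepsilon(x_\varepsilon+k)>0\ \text{ if }\omega\cdot k>0,\qquad u_\varepsilon(y+k)<1-\delta\ \text{ if }\omega\cdot k<0.
\end{equation*}
Each lattice cell in the slab $\{r<\omega\cdot x<\ell\}$ contains points of both types, and hence a point where $0\leq u_\varepsilon\leq1-\delta$. Let $B$ be the ball of radius $\ell/4$ centered at $\ell\omega/2$. The gradient bound and $e(u_\varepsilon)\geq F(x,u_\varepsilon)\geq0$ imply $\int_Be(u_\varepsilon)\geq c_\delta\ell^N$ with $c_\delta>0$. On the other hand, $u_\varepsilon$ is uniformly bounded in $B$ because $\varepsilon\ell\leq1$. Thus \eqref{cutoff} with $v\equiv1$ gives $\int_Be(u_\varepsilon)\leq C\ell^{N-1}$, and $\ell\leq C/c_\delta$. The opposite half-space is treated in the same way. We obtain $M_\delta$, independent of $\varepsilon$ and $\omega$, such that
\begin{equation*}
\pm u_\varepsilon(x)\geq1-\delta\qquad\text{if }M_\delta<\pm\,\omega\cdot x\leq1/\varepsilon.
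\end{equation*}

By Lemma \ref{regularity}, along a sequence $\varepsilon\to0$ the functions $u_\varepsilon$ converge to a minimal solution $u$ for the potential $F$. It satisfies the claimed bounds in the two half-spaces. Fix $k\in\Gamma$. For small $\varepsilon$ we have $|\varepsilon\omega\cdot k|<2$, so \eqref{birkhoff} gives $|u(x+k)-u(x)|\leq2$ in the limit. Letting $\omega\cdot k\to\pm\infty$, we deduce that $|u|\leq1$. Then $|u|<1$ by \eqref{comparison}, because $\pm1$ are solutions. Finally, $F(x,t)\leq\frac14Q(x)(1-t^2)^2$ for all $t\in\R$, with equality on the range of $u$. Hence $u$ is also minimal for the quartic potential.
\end{proof}

\section{Sign-changing fundamental solutions}\label{s:converse}

The implication 3)$\Rightarrow$1) of Theorem \ref{main} is the content of the next proposition. The last assertion of that theorem is Lemma \ref{kernel} iii).

\begin{proposition}\label{converse}
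If $G_\kappa$ takes negative values, then there are a lattice $\Gamma$ and a $C^\infty$ periodic potential with $F_{uu}\leq\kappa$ such that $\M_0=\emptyset$.
\end{proposition}

Since $G_{\kappa'}\to G_\kappa$ in the sense of distributions as $\kappa'\to\kappa$, we can fix $\kappa'\in(0,\kappa)$ and $z\neq0$ with $G_{\kappa'}(z)<0$. In this section $G:=G_{\kappa'}$. We shall place in each cell a defect with two preferred states, in such a way that neighboring defects favor opposite states. The first step is the choice of the lattice.

\begin{lemma}\label{lattice}
There is a lattice $\Gamma$ with one of the following properties.
\begin{enumerate}
\item[a)] $\sum_{k\in\Gamma\setminus\{0\}}G(k)<0$.
\item[b)] $z\notin\Gamma$, $\ \sum_{k\in\Gamma}G(z+k)<0$, and $\ \sum_{k\in\Gamma\setminus\{0\}}\big(2G(k)-G(k+z)-G(k-z)\big)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to obtain a) or b) for a group $\Z hz$ with $h>1$. Indeed, if $N\geq2$ we then add $N-1$ long generators, orthogonal to $z$ and to each other. By exponential decay, this changes the sums as little as we wish.

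Let $g(s):=G(sz)$ for $s>0$, and fix $\nu>0$ with $g(s)e^{\nu s}\to0$ as $s\to\infty$. By analyticity, $g$ does not vanish on any half-line. Maximizing $|g(s)|e^{\nu s}$ on half-lines, we find arbitrarily large $s$ such that
\begin{equation*}
g(s)\neq0\qquad\text{and}\qquad|g(t)|\leq|g(s)|e^{-\nu(t-s)}\quad\text{for all }t\geq s.
\end{equation*}
If $g(s)<0$ and $s$ is large, then $\sum_{n\geq1}g(ns)<0$, and a) holds with $h=s$.

If $g(s)>0$, let $b(t):=g(t+1)-2g(t)+g(t-1)$. Then
\begin{equation*}
g(s)=\sum_{j\geq1}j\,b(s+j)\qquad\text{and}\qquad|b(t)|\leq4g(s)e^{-\nu(t-s-1)}\quad\text{for }t\geq s+1.
\end{equation*}
Choose $c>0$, depending only on $\nu$, with $\sum_{j\geq1}j\min\{c,4e^{-\nu(j-1)}\}<1$. Then $b(h)>cg(s)$ for some $h=s+j$ with $j\geq1$. If $s$ is large,
\begin{equation*}
\sum_{n\geq1}b(nh)\geq g(s)\Big(c-4\sum_{n\geq2}e^{-\nu(n-1)h}\Big)>0.
\end{equation*}
Since $G$ is even, this is the last inequality in b). The other one holds for large $h$ because $G(z)<0$.
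\end{proof}

\begin{proof}[Proof of Proposition \ref{converse}]
Let $\Gamma$ be as in Lemma \ref{lattice}, $\T:=\R^N/\Gamma$, and $G_\Gamma:=\sum_{k\in\Gamma}G(\cdot+k)$. The function $G_\Gamma$ is continuous outside $\Gamma$ and positive near the origin. The latter follows from Lemma \ref{kernel} i) if $N\geq2m$. If $N<2m$, it holds because the Fourier coefficients of $G_\Gamma$ are positive and summable.

Let $\eta\geq0$ be a smooth function with integral one, supported in a small ball around the origin. Set $d:=\eta$ in case a) and $d:=\eta-\eta(\cdot-z)$ in case b). Define
\begin{equation*}
f_0:=\sum_{k\in\Gamma}d(\cdot-k),\qquad q:=|f_0|.
\end{equation*}
If the ball is small enough, then all bumps have disjoint supports, $q$ is smooth, and Lemma \ref{lattice} yields
\begin{gather}
f_0(x)f_0(y)G_\Gamma(x-y)>0\quad\text{for a.e. $(x,y)$ with }q(x)q(y)>0,\label{signs}\\
\int_{\R^N}d\ G*(f_0-d)\,dx<0.\label{antiferro}
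\end{gather}

Let $\zeta(u):=\frac1\pi\sin\pi u$, $\psi_\varepsilon:=(\varepsilon^4+\zeta^2)^{1/2}$, and
\begin{equation*}
F^\varepsilon(x,u):=\frac{\kappa'}2\zeta(u)^2-\varepsilon q(x)\psi_\varepsilon(u).
\end{equation*}
This is a smooth periodic potential, even in $u$. Since $|\psi_\varepsilon'|\leq1$ and $\psi_\varepsilon''\geq-\pi$, we have $F^\varepsilon_{uu}\leq\kappa'+\varepsilon\pi\|q\|_\infty\leq\kappa$ for small $\varepsilon>0$.

Assume for a contradiction that $\M_0\neq\emptyset$ for the potentials $F^\varepsilon$, along a sequence $\varepsilon\to0$. If $u\in\M_0$, then the functions $u(\cdot+k)$, $k\in\Gamma$, are totally ordered and uniformly bounded. Their supremum $u_\varepsilon$ is $\Gamma$-periodic and is the limit of a monotone sequence of them. By Lemma \ref{regularity}, $u_\varepsilon$ is a minimal solution. By \eqref{JA}, it also minimizes the energy on $\T$.

We first pass to the limit. Comparison with the zero function gives
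\begin{equation*}
\int_\T\big(u_\varepsilon Lu_\varepsilon+\kappa'\zeta(u_\varepsilon)^2\big)\,dx\leq C\varepsilon.
\end{equation*}
After subtracting integers, $u_\varepsilon\to0$ in $L^2(\T)$. By \eqref{derivatives}, $\|\nabla u_\varepsilon\|_\infty\leq C(1+\|u_\varepsilon\|_\infty)$, so interpolation shows that $u_\varepsilon\to0$ uniformly. The function $w_\varepsilon:=u_\varepsilon/\varepsilon$ satisfies
\begin{equation*}
w_\varepsilon=G*f_\varepsilon,\qquad f_\varepsilon:=q\,\psi_\varepsilon'(u_\varepsilon)+\frac{\kappa'}\varepsilon\Big(u_\varepsilon-\frac{\sin2\pi u_\varepsilon}{2\pi}\Big).
\end{equation*}
The last term is bounded by $C\|u_\varepsilon\|_\infty^2\|w_\varepsilon\|_\infty$. Hence $w_\varepsilon$ is uniformly bounded and that term tends to zero. Along a subsequence, $f_\varepsilon$ converges weakly-$*$ in $L^\infty(\T)$ to some $f$ with $|f|\leq q$, and $w_\varepsilon\to w:=G*f$ uniformly. Moreover, $\psi_\varepsilon'(u_\varepsilon)\to\sign w$ where $w\neq0$, and therefore $fw=q|w|$.

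Note that $\varepsilon^{-2}F^\varepsilon(x,\varepsilon t)\to\frac{\kappa'}2t^2-q(x)|t|$ locally uniformly. Comparing $u_\varepsilon$ with $u_\varepsilon+\varepsilon\varphi$, dividing by $\varepsilon^2$, and using $(L+\kappa')w=f$, we obtain
\begin{equation*}
\int_\Omega\Big(f\varphi+\frac12\varphi(L+\kappa')\varphi-q\big(|w+\varphi|-|w|\big)\Big)\,dx\geq0
\end{equation*}
for $\varphi\in C_c^\infty(\Omega)$, both for $\Omega=\R^N$ and for $\Omega=\T$. By density this extends to $\varphi\in H^{2m}(\Omega)\cap L^1(\Omega)$. Take $\varphi=G*h$, where $h\in L^\infty(\Omega)$ has compact support and $|f+h|\leq q$. Then $q|w+\varphi|-q|w|\geq(f+h)(w+\varphi)-fw$, and so
\begin{equation}\label{flip}
\int_\Omega h\ G*(2f+h)\,dx\leq0.
\end{equation}

Choose first $\Omega=\T$ and $h=f_0-f$. Then \eqref{flip} reads
\begin{equation*}
\int_\T\int_\T\big(f_0(x)f_0(y)-f(x)f(y)\big)G_\Gamma(x-y)\,dx\,dy\leq0.
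\end{equation*}
By \eqref{signs} and $|f|\leq|f_0|$, the integrand is nonnegative. Thus $f(x)f(y)=f_0(x)f_0(y)$ a.e., which means $f=\pm f_0$. Since $F^\varepsilon$ is even in $u$, we may assume $f=f_0$. Now choose $\Omega=\R^N$ and $h=-2d$, which reverses the sign of a single defect. Then \eqref{flip} gives $\int d\ G*(f_0-d)\,dx\geq0$, contradicting \eqref{antiferro}.
\end{proof}

\section{Nonexistence for small rotation vectors}\label{s:nonexistence}

Let $\beta$ and $V$ be as in Theorem \ref{nonexistence}, and set $\mu:=\sqrt{V''(0)}$ and $\gamma:=\sqrt{\beta+2\mu}$. The hypothesis on $V''(0)$ is equivalent to $\gamma^2<4\mu$. For a function $v$ of one variable, locally of class $H^2$, we define
\begin{equation*}
E(v):=\int\Big(\frac12v''^2+\frac\beta2v'^2+V(v)\Big)\,dt,\qquad r_v:=\big(\mu\dist(v,\Z)^2+v'^2\big)^{1/2},
\end{equation*}
where the integral is taken over the interval under consideration. Given $0<\eta'<\eta<\sqrt\mu/4$, a \emph{stop} of $v$ is an interval $(t_1,t_2)$ in which $r_v<\eta$, such that $r_v(t_1)=r_v(t_2)=\eta$ and $\min_{[t_1,t_2]}r_v\leq\eta'$. During a stop, $v$ stays within distance $1/4$ of a single integer. The next lemma shows that every stop wastes a fixed amount of energy.

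\begin{lemma}\label{stops}
One can choose $\eta$, $\eta'$, and $\delta,c>0$ so that the following holds.
\begin{enumerate}
\item[i)] If $v$ is restricted to a stop, then there is a function $\tilde v$ of class $H^2$ on a possibly different interval, with the same initial and final values of $(v,v')$, such that $E(\tilde v)\leq E(v)-\delta$.
\item[ii)] If $E(v)\leq c$ on an interval of length one, then $r_v\leq\eta'$ on this interval.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_0$ be the energy $E$ with $V(v)$ replaced by $\frac12\mu^2v^2$. Introduce polar coordinates by $(\sqrt\mu\,v,v')=r(\cos\vartheta,\sin\vartheta)$, and let $q_\pm:=\frac\gamma2r^2\pm\mu vv'$. Expanding the square shows that, on any interval $(t_1,t_2)$,
\begin{equation}\label{squares}
E_0(v)=\frac12\int_{t_1}^{t_2}(v''\pm\gamma v'+\mu v)^2\,dt\mp\big[q_\pm\big]_{t_1}^{t_2}.
\end{equation}
The nontrivial solutions of $v''\pm\gamma v'+\mu v=0$ satisfy
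\begin{equation*}
r'=\mp\gamma r\sin^2\vartheta,\qquad\vartheta'=-\sqrt\mu\mp\gamma\sin\vartheta\cos\vartheta\leq-\sqrt\mu+\frac\gamma2<0.
\end{equation*}
Let $z_1,z_2$ be two points of the phase plane with $r=1$. Follow the equation with the sign $+$ forward from $z_1$, and the equation with the sign $-$ backward from $z_2$. On both orbits $r$ decreases strictly to zero. The angles move in opposite directions, each by at least a fixed multiple of $|\log r|$. Hence the orbits meet at a point with $r_0\leq r<1$, where $r_0>0$ does not depend on $z_1,z_2$. Joining them there, we obtain a function $v_0\in H^2$ which goes from $z_1$ to $z_2$ with $r\leq1$. Since $q_++q_-=\gamma r^2$, \eqref{squares} gives
\begin{equation*}
E_0(v_0)\leq q_0-3\delta_0,\qquad\text{where }q_0:=q_+(z_1)+q_-(z_2)\text{ and }\delta_0:=\gamma r_0^2/3.
\end{equation*}

Set $\eta':=\eta r_0/\sqrt3$ and consider a stop of $v$. We may assume that the nearby integer is $0$, and we denote the end data by $\eta z_1$ and $\eta z_2$. Split the stop at a point where $r_v\leq\eta'$. Applying \eqref{squares} with the sign $+$ on the left and with the sign $-$ on the right, we get
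\begin{equation*}
E_0(v)\geq\eta^2q_0-\gamma\eta'^2=\eta^2(q_0-\delta_0).
\end{equation*}
Let $\tilde v:=\eta v_0$. Given $\varepsilon\in(0,1)$, for small $\eta$ we have $E(v)\geq(1-\varepsilon)E_0(v)$ and $E(\tilde v)\leq(1+\varepsilon)E_0(\tilde v)$. Therefore $E(v)-E(\tilde v)\geq\eta^2(2\delta_0-2\varepsilon q_0)$. Since $q_0$ is bounded, i) follows with $\delta=\eta^2\delta_0$ if $\varepsilon$ is small.

To prove ii), suppose that $E(v_n)\to0$ on $(0,1)$, with $v_n(0)\in[0,1]$. Then $v_n-l_n\to0$ in $C^1$ for suitable affine functions $l_n$, and $\int_0^1V(l_n)\to0$. The slopes of $l_n$ are bounded, for otherwise these integrals would tend to $\int_0^1V>0$ along a subsequence. Every limit of $l_n$ is thus an integer constant, and $r_{v_n}\to0$ uniformly. This proves ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonexistence}]
We call $v\in H^2_{loc}(\R)$ a \emph{cycle} of period $T>0$ and degree $n\in\{1,2,\dots\}$ if $v(t+T)=v(t)+n$. Its energy $E(v)$ is computed over one period. Let
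\begin{equation*}
\tau:=\inf\Big\{\frac{E(v)}n:\ v\text{ is a cycle of degree }n\geq1\Big\},\qquad\alpha_*:=\frac c{2\tau}\in(0,\infty].
\end{equation*}
If $\beta=0$, then the cycles $v(t)=t/T$ with $T\to0$ show that $\tau=0$, so $\alpha_*=\infty$. Fix $\alpha$ with $0<a:=|\alpha|<\alpha_*$. Then $\tau a<c/2$.

We first show that $A(\alpha)\leq\tau a$. Let $\varepsilon>0$ satisfy $(\tau+\varepsilon)a<c$, and take a cycle with $E(v)<(\tau+\varepsilon)n$. If it has a stop, apply Lemma \ref{stops} i) to this stop and to its periodic copies. The degree is unchanged and the energy drops by at least $\delta$. After finitely many steps we reach a cycle without stops, which we again call $v$. Since $v(t)\to\pm\infty$ as $t\to\pm\infty$, this means that $r_v>\eta'$ everywhere. By Lemma \ref{stops} ii), every unit interval carries energy larger than $c$. Averaging over its position gives $cT\leq E(v)<(\tau+\varepsilon)n$, and so $T<n/a$.

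Take $l$ consecutive periods of $v$, starting at $t=0$. Join the two ends to the constants $0$ and $ln$ on intervals of length one, at a cost independent of $l$. For large $l$ we have $lT+2<ln/a$, and we can extend by the constant $ln$ until the total length is $ln/a$. After mollification we obtain a smooth cycle $\bar v$ of period $ln/a$ and degree $ln$ with $E(\bar v)<(\tau+\varepsilon)ln$, provided that $l$ is large. The function $\bar v(\alpha\cdot x/a)$ belongs to $X_\alpha$, and its average energy is less than $(\tau+\varepsilon)a$. Letting $\varepsilon\to0$ proves the claim.

Next, let $v\in C^2(\R)$ satisfy $\osc(v-at)\leq M$ and $|v'|\leq M$. We claim that there are $\delta_M,C_M>0$, independent of $v$, such that on every interval of length $R$
\begin{equation}\label{lower}
E(v)\geq(\tau a+\delta_M)R-C_M.
\end{equation}
Since $E\geq0$ and $\tau a<c/2$, we may assume that $R$ is large and $E(v)<cR/2$. Then the interval contains at least $R/2-1$ disjoint unit intervals with energy at most $c$. All components of $\{r_v<\eta\}$ have length at most $\ell:=(M+1)/a$. By Lemma \ref{stops} ii), each of these unit intervals lies in a stop. Hence our interval contains at least $(R/2-1)/\ell-2$ complete stops. Modify all of them according to Lemma \ref{stops} i). Then join the two ends to nearest integer constants, at a cost bounded in terms of $M$. This produces a cycle of degree at least $aR-M-2$, and therefore
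\begin{equation*}
\tau(aR-M-2)\leq E(v)-\delta\Big(\frac{R/2-1}\ell-2\Big)+C.
\end{equation*}
This gives \eqref{lower}.

Finally, let $u\in X_\alpha$. The restrictions of $u$ to the lines parallel to $\alpha$ satisfy the assumptions for \eqref{lower} with a common $M$. Moreover, $e(u)=\frac12|D^2u|^2+\frac\beta2|\nabla u|^2+V(u)$ dominates their energy densities. Integrating \eqref{lower} over the chords of $B_R$, we obtain
\begin{equation*}
\liminf_{R\to\infty}\frac1{|B_R|}\int_{B_R}e(u)\,dx\geq\tau a+\delta_M>\tau a.
\end{equation*}
Thus $A(\alpha)=\tau|\alpha|$, and the infimum in \eqref{A} is not attained. By Lemmas \ref{regularity} and \ref{average}, there is no plane-like minimal solution with rotation vector $\alpha$.
\end{proof}

\end{document}
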